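\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=3.5cm, right=3.5cm, top=4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}

\title{Rationally Simply Connected Zero Loci in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\parindent}{0pt}
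\setlength{\parskip}{4pt}

\begin{abstract}
Let $X\subset Gr(k,n)$ be the zero locus of a general section of a sum of Schur functors of the dual tautological bundle. Written on $k\times n$ matrices, the equations of $X$ satisfy the Tsen--Lang inequality when the squares of their degrees add up to less than $kn$. We prove that this inequality makes $X$ rationally simply connected, up to a loss of at most $2k$ in $n$ which disappears when the equations are sufficiently non-linear. For the variety of linear spaces on a general complete intersection with an equation of degree at least $3$, the inequality is necessary and sufficient. The proof rests on a numerical criterion for the existence of very twisting surfaces.
\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Tsen and Lang \cite{Lang}, forms of degrees $d_i$ over the function field of an $r$-dimensional complex variety have a common non-trivial zero once the number of variables exceeds $\sum d_i^r$. For $r=1$ this inequality describes the rationally connected complete intersections, and the geometric property alone suffices:

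\begin{thm}\cite[Theorem 1.1]{GHS}
A proper family of complex varieties over a smooth curve has a section if its general fiber is rationally connected.
\end{thm}

For $r=2$ the corresponding property is rational simple connectedness. It asks that the rational curves of large degree through general points form a rationally connected space, and that the variety contain a {\it very twisting surface}; see Section \ref{secrsc}. De Jong, He and Starr proved that a version of it gives sections over surfaces:

\begin{thm}\cite[Corollary 1.1]{dJHS}
Let $\mc{X}\to B$ be a morphism of smooth projective complex varieties, with $B$ a surface. Suppose that, outside finitely many points of $B$, the fibers are irreducible and there is a relatively ample line bundle. If the polarized geometric generic fiber is rationally simply connected by chains of free lines and has a very twisting surface, then there is a rational section.
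\end{thm}

They proposed looking for new versions of Tsen's theorem among low degree subvarieties of homogeneous spaces. So far rational simple connectedness has been established one family at a time:
\begin{enumerate}
\item homogeneous spaces \cite{dJHS} and horospherical varieties \cite{Zhu} of Picard number one, and the quintic del Pezzo threefold \cite{FGP};
\item complete intersections in the Tsen--Lang range \cite{dJS}, \cite{DeL}, and low degree weighted complete intersections \cite{Min};
\item low degree hypersurfaces in Grassmannians \cite{Fin} and in orthogonal Grassmannians \cite{Gho}.
\end{enumerate}

This paper shows that a single Tsen--Lang inequality governs a much larger class. Let $k\ge 2$, let $\dim V=n$, and let $S$ be the tautological subbundle on $Gr(k,V)$. Take a non-empty finite list of partitions $\lambda$, each with at most $k$ parts and with $|\lambda|\ge 2$. (A summand with $|\lambda|=1$ would only lower $n$.) Put
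$$E=\bigoplus_\lambda E_\lambda,\qquad E_\lambda=\Sch_\lambda(S^*),\qquad \tau=\frac1k\sum_\lambda|\lambda|^2\rk E_\lambda .$$
A section of $E_\lambda$ amounts to $\rk E_\lambda$ forms of degree $|\lambda|$ in the $kn$ entries of a $k\times n$ matrix. So the Tsen--Lang inequality for $r=2$ reads $n>\tau$. Write $\bigoplus_j\OO(j)^{r_j}$ for the restriction of $E$ to a line, and measure the non-linearity of $E$ by $\nu=\sum_j\binom j2r_j$.

\begin{thm}\label{mainthm}
Let $X\subset Gr(k,V)$ be the zero locus of a general section of $E$.
\begin{enumerate}
\item If $n>\tau+\max(0,2k-\nu)$, then $X$ is rationally simply connected. In particular, for every $m$ and all $e\gg0$, the main family of degree $e$ rational curves through $m$ general points of $X$ is rationally connected.
\item If $2k+\sum_j j^2r_j\le n\le\tau$, then $X$ has no very twisting curve, so it is not rationally simply connected.
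\end{enumerate}
\end{thm}

For symmetric powers, $X$ is a Fano scheme of linear spaces \cite{DM}, and the answer is complete:

\begin{thm}\label{fanothm}
Let $Y\subset\PP^{n-1}$ be a general complete intersection of degrees $d_i\ge2$, with some $d_i\ge3$. The variety of $(k-1)$-planes in $Y$ is rationally simply connected if and only if
$$\sum_i d_i^2\binom{d_i+k-1}{k-1}<kn .$$
\end{thm}

Setting $k=1$ in this inequality gives the bound of de Jong and Starr \cite{dJS}. As another example, $E=\Sym^2S^*\oplus\OO(d)$ defines a degree $d$ hypersurface in the orthogonal Grassmannian. Ghosh \cite{Gho} requires $n\ge(3k-1)d^2-d+8k+4$. Theorem \ref{mainthm} applies once $n\ge kd^2+4k+2$. If $\binom d2\ge2k-1$ it applies once $n>kd^2+2k+2$, and the conclusion fails at $n=kd^2+2k+2$.

Earlier work in Grassmannians writes down a very twisting surface together with equations containing it. Near the threshold such surfaces have large degree, which puts them out of reach of that method. We use instead the following criterion. Here $U$ is the space of pointed lines, $ev:U\to X$ is the evaluation map, and $\psi$ is the cotangent line at the marked point.

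\begin{thm}\label{criterion}
Let $X\subset\PP^N$ be smooth and rationally connected. Suppose that $U$ is smooth and irreducible, that the general fiber of $ev$ is rationally connected of positive dimension, and that the non-free lines have codimension at least $2$ in $U$. Then $X$ has a very twisting curve if and only if there is a sum $\alpha$ of classes of free rational curves on $U$ such that $\psi\cdot\alpha\le0$ and $c_1(\mc{Q})\cdot\alpha>0$ for every non-zero torsion-free quotient $\mc{Q}$ of $T_{ev}$.
\end{thm}

For a zero locus we test the quotients on one small scroll, which is not twisting, and on lines in the fibers of $ev$. A vanishing theorem disposes of the proper quotients, and the one remaining degree is $n-\tau$.

Three limitations should be stated. We treat general sections, not all smooth zero loci. We do not know whether the term $\max(0,2k-\nu)$ can always be removed. Finally, our negative results exclude very twisting curves; they do not determine the birational type of the spaces of rational curves.

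Several ideas are borrowed. Controlling splitting types on glued curves by the Grauert--M\"ulich argument comes from Lehmann and Riedl \cite{LR}. Equations linear in the variables that vanish on a scroll, and boundary curves with ample normal bundle, are used in \cite{HS}, \cite{DeL}, \cite{Fin} and \cite{Gho}. Moving curves in linear systems on scrolls is the method of \cite{dJS} and \cite{dJHS}.

Sections \ref{seczero} and \ref{seclines} describe $X$ and its lines. Sections \ref{secstable} and \ref{secrsc} recall stable maps and rational simple connectedness. Section \ref{sectwist} proves Theorem \ref{criterion} and applies it. Section \ref{secchains} constructs a rationally connected family of chains of lines, and Section \ref{seclarge} passes to curves of large degree. Section \ref{secproof} concludes.

\section{Zero Loci in Grassmannians}\label{seczero}

The ground field is $\CC$. A variety that is not proper is called rationally connected if it is irreducible and has a rationally connected smooth projective model. We often use that a variety is rationally connected if it dominates a rationally connected variety with rationally connected general fiber \cite[Corollary 1.3]{GHS}. For the deformation and smoothing of free curves we refer to \cite[II.3, II.7]{Kol}.

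Put $\Sch=\bigoplus_\lambda\Sch_\lambda$. A section of $E$ is an element $f\in\Sch(V^*)$, and $X$ consists of the $k$-dimensional subspaces on which $f$ restricts to zero. Since $E$ is globally generated, $X$ is smooth for general $f$.

Recall that $\Sch_\lambda(P\oplus P')=\bigoplus_\kappa\Sch_{\lambda/\kappa}(P)\otimes\Sch_\kappa(P')$. We write $\Sch_{\lambda/j}$ when $\kappa=(j)$, and set
$$r_{\lambda,j}=\dim\Sch_{\lambda/j}(\CC^{k-1}),\qquad c(i)=\sum_{\lambda,j}j\dim\Sch_{\lambda/j}(\CC^{i-1}),\qquad c=c(k).$$
Thus $r_{\lambda,j}$ counts the weights $(m_1,\dots,m_k)$ of $\Sch_\lambda(\CC^k)$ with $m_1=j$, with multiplicity, and $r_j=\sum_\lambda r_{\lambda,j}$. We have $\det E=\OO(c)$. Let $\mu$ be the sum of $m_1m_2$ over the weights of $\Sch(\CC^k)$. It is positive because $|\lambda|\ge2$. The symmetry of the weights gives
\begin{equation}\label{eqtau}
\tau=\sum_{\lambda,j}|\lambda|\,j\,r_{\lambda,j},\qquad \sum_j j^2r_j=2\nu+c,\qquad \tau=2\nu+c+(k-1)\mu .
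\end{equation}
For $E=\Sym^dS^*$ one finds $c(i)=\binom{d+i-1}{i}$ and $\nu=\mu=\binom{d+k-1}{k+1}$.

\begin{hyp}\label{hyp}
The section $f$ is general, $n>\tau$, and one of the following holds:
\begin{enumerate}
\item[(a)] $n>\tau+2k-\nu$;
\item[(b)] $E=\bigoplus_i\Sym^{d_i}S^*$ with some $d_i\ge3$.
\end{enumerate}
\end{hyp}

\begin{lem}\label{numerics}
Under Assumption \ref{hyp}:
\begin{enumerate}
\item $2\nu+c\le n-k$;
\item $2c-c(i)<n-2k-i+1$ for $1\le i\le k$, and in particular $n\ge3k+c$;
\item $n-k-1-c\ge3$ and $n-k-c-\nu\ge2$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from \eqref{eqtau}, since $\mu\ge1$ and $n\ge\tau+1$.

For (2) in case (a), it suffices to prove $\tau-\nu-2c+c(i)\ge i-1$. The left side is additive, so we may suppose that there is a single partition $\lambda$, with $h$ parts. Then
$$\tau-\nu-2c=\sum_{j\ge1}j\,r_{\lambda,j}\Big(|\lambda|-2-\frac{j-1}2\Big).$$
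Suppose $h\ge2$. Only $j\le|\lambda|-h+1$ occur, so this sum is at least $h-2$. For $i\ge h$, counting rearrangements of $\lambda$ gives $c(i)\ge\binom{i-1}{h-1}\ge i-h+1$, and $c(i)\ge i-h+1$ is trivial for $i<h$. Suppose $h=1$. The sum is $-1$ for $|\lambda|=2$ and non-negative otherwise, while $c(i)\ge i+1$.

In case (b) we have $\tau-2c\ge\binom{k+2}2\ge2k$ and $c(i)\ge i+1$, which gives (2).

The first inequality in (3) follows from $n\ge3k+c$. By (1) and (2), the number $n-k-c-\nu$ is at least $\nu$ and at least $2k-\nu$. Hence it is at least $k$.
\end{proof}

\subsection{Exchanging one vector}

\begin{lem}\label{equations}
Let $V=P\oplus V'$, and let $A\subset P$ be a subspace with $f|_A=0$. For $j\ge1$, view the component of $f$ in $\Sch_{\lambda/j}(P^*)\otimes\Sym^jV'^*$ as a linear map $f_{\lambda,j}:\Sch_{\lambda/j}(P)\to\Sym^jV'^*$. For $0\ne w\in V'$, the section $f$ vanishes on $A\oplus\langle w\rangle$ if and only if all forms in all the spaces $f_{\lambda,j}(\Sch_{\lambda/j}(A))$ vanish at $w$. The maps $f_{\lambda,j}$ can be prescribed arbitrarily, independently of $f|_P$.
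\end{lem}
\begin{proof}
A Schur functor with more than one row vanishes on a line. The last statement holds because the components lie in different direct summands of $\Sch(V^*)$.
\end{proof}

In particular, let $\dim A=k-1$ and $f|_A=0$. The points of $X$ containing $A$ form a subscheme
$$X_A\subset\PP(V/A)=\PP^{n-k}$$
cut out by $r_j$ arbitrary forms of degree $j$, for each $j\ge1$.

Now let $a_1,\dots,a_k,a_1',\dots,a_k'$ be independent vectors. Given further vectors $w_1,\dots,w_i$, put
\begin{equation}\label{eqSi}
S_i=\langle w_1,\dots,w_i,a_{i+1},\dots,a_k\rangle,\qquad S_i'=\langle w_1,\dots,w_i,a'_{i+1},\dots,a'_k\rangle .
\end{equation}

\begin{lem}\label{exchange}
Suppose that the vectors $a_*,a'_*,w_1,\dots,w_{i-1}$ are independent and that $S_{i-1},S'_{i-1}\in X$. Let $V_i$ be a complement to their span, so $\dim V_i=n-2k-i+1$. The condition $S_i,S_i'\in X$ on $w_i\in V_i$ is given by forms whose degrees add up to $2c-c(i)$. These forms can be prescribed arbitrarily without changing $f$ on the span.
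\end{lem}
\begin{proof}
Apply Lemma \ref{equations} to $A=\langle w_1,\dots,w_{i-1},a_{i+1},\dots,a_k\rangle$ and to its primed version $A'$. We have $\Sch_{\lambda/j}(A)\cap\Sch_{\lambda/j}(A')=\Sch_{\lambda/j}(A\cap A')$, and $\dim A\cap A'=i-1$.
\end{proof}

\begin{prop}\label{connected}
Under Assumption \ref{hyp}, $X$ is a non-empty connected Fano manifold. In particular it is rationally connected.
\end{prop}
\begin{proof}
We can build a point of $X$ one vector at a time, solving at most $c$ equations at each step. Each $X_A$ is connected, of dimension at least $n-k-c\ge2k$.

Let $T,T'\in X$. If $T\cap T'\ne0$, choose a hyperplane $A\subset T$ not containing $T\cap T'$, and move $T$ inside $X_A$ to a subspace not contained in $T+T'$. This lowers $\dim T\cap T'$. So we may assume $T=S_0$ and $T'=S_0'$ in the notation \eqref{eqSi}. By Lemmas \ref{exchange} and \ref{numerics}(2) we can choose $w_1,\dots,w_k$ with all $S_i,S_i'\in X$. Consecutive terms of
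\begin{equation}\label{eqsequence}
S_0,\ S_1,\ \dots,\ S_k=S'_k,\ \dots,\ S_1',\ S_0'
\end{equation}
lie in a common $X_A$, so $X$ is connected. Finally $-K_X=\OO(n-c)$ is ample.
\end{proof}

\section{Lines in Zero Loci}\label{seclines}

A pointed line in $Gr(k,V)$ is a flag $A\subset S\subset B$ of dimensions $k-1,k,k+1$. We use the same letters for the tautological bundles on the flag variety $Fl$. Let $\pi$ be the universal line over $Fl$ and $\sigma$ its marked section. Then $\psi^{-1}=\Hom(S/A,B/S)$ is the normal bundle of $\sigma$. Put
$$\mc{R}=\pi_*E,\qquad\mc{P}=\pi_*(E(-\sigma)),\qquad\mc{A}=\Hom(A,S/A).$$
The bundle $\mc{R}$ is a quotient of $\Sch(B^*)$, filtered with graded pieces $\Sch_{\lambda/j}(A^*)\otimes\Sym^j(B/A)^*$. The subbundle $\mc{P}$ has rank $c$, with graded pieces
\begin{equation}\label{eqP}
\Sch_{\lambda/j}(A^*)\otimes(S/A)^{-(j-i)}\otimes(B/S)^{-i},\qquad1\le i\le j .
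\end{equation}

The space $U$ of pointed lines in $X$ is the zero locus of the section of $\mc{R}$ induced by $f$. Such sections generate $\mc{R}$, so $U$ is smooth of the expected dimension for general $f$.

Let $\widehat X\to X$ be the $\PP^{k-1}$-bundle of pairs $A\subset S$. Inside $\PP(V/S)$ over $\widehat X$, the space $U$ is cut out by a section of $\mc{P}$. Its derivative along the fibers is a map
$$D:\Hom(B/S,V/B)\longrightarrow\mc{P}.$$
Let $U^\circ\subset U$ be the locus where $D$ is surjective, and let $\mc{E}=\ker D$. On $U^\circ$ the map $U\to\widehat X$ is smooth, the lines are free, and there is an exact sequence
\begin{equation}\label{eqTev}
0\to\mc{E}\to T_{ev}\to\mc{A}\to0 .
\end{equation}

\begin{lem}\label{codimtwo}
If $f$ is general and $n-k-c\ge2$, then $U\setminus U^\circ$ has codimension at least $2$ in $U$.
\end{lem}
\begin{proof}
Fix a pointed line and let $f$ vary among the sections vanishing on it. By Lemma \ref{equations}, the equations of $X_A$ are arbitrary forms vanishing on the line $\PP(B/A)$. So $D$ is an arbitrary linear map from a space of dimension $n-k-1$ to one of dimension $c$. The non-surjective maps have codimension $n-k-c$. Now count dimensions in the incidence variety.
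\end{proof}

\begin{prop}\label{lines}
Under Assumption \ref{hyp}, the general fiber $W$ of $U\to\widehat X$ is a smooth Fano complete intersection of dimension at least $3$, and it is covered by lines. The variety $X$ satisfies the hypotheses of Theorem \ref{criterion}.
\end{prop}
\begin{proof}
The fiber over $(A,S)$ is the scheme of lines in $X_A$ through $S$. It is cut out in $\PP^{n-k-1}$ by $c$ forms whose degrees add up to $\sum\binom{j+1}2r_j=c+\nu$. By Lemma \ref{numerics}(3), every fiber is connected, and the general one is Fano of dimension at least $3$ and index at least $2$. Hence $U$ and the general fiber of $ev$ are smooth and connected. The latter is fibered over $\PP^{k-1}$ with Fano general fiber, so it is rationally connected. Proposition \ref{connected} and Lemma \ref{codimtwo} give the other hypotheses.
\end{proof}

\begin{lem}\label{degree}
Consider a curve class on which $A^*$, $(S/A)^*$ and $(B/S)^*$ have degrees $a$, $s$ and $b$. Its degree in $X$ is $e=a+s$, the degree of $\mc{A}$ is $\delta=a-(k-1)s$, and $\deg\psi=b-s$. Moreover
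$$k\deg\mc{E}=(n-\tau)\,e-(n-k-2\nu-c+\mu)\,\delta+k(n-k-c-\nu)\deg\psi .$$
\end{lem}
\begin{proof}
The source of $D$ has degree $ns+\delta+(n-k)\deg\psi$. By \eqref{eqP} and \eqref{eqtau}, the target has degree $\tau s+\mu\delta+(c+\nu)\deg\psi$. Subtract, and substitute $ks=e-\delta$.
\end{proof}

The following vanishing statement is classical. We include a proof because the boundary case $b=q$ matters.

\begin{lem}\label{stability}
Let $W$ be a projective space, or a smooth complete intersection of dimension at least $3$. A torsion-free quotient of $T_W$ of rank $q$, where $0<q<\dim W$, has determinant $\OO_W(b)$ with $b\ge q+1$.
\end{lem}
\begin{proof}
The Picard group is generated by $\OO_W(1)$, and the quotient gives a non-zero section of $\Omega^q_W(b)$. Let $R$ be the homogeneous coordinate ring of $W$ and $I$ its ideal. We may assume that $I$ contains no linear form. The section is a $q$-form $\omega$ of weight $b$ on the punctured cone, killed by contraction with the Euler field $\xi$.

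For $p\le q$, the complex with terms $\Sym^i(I/I^2)\otimes\Omega^{p-i}$, where $\Omega^{\bullet}$ denotes polynomial forms, resolves $\Omega^p_R$ away from the vertex. By the acyclicity lemma it resolves $\Omega_R^p$ everywhere. So $\Omega^p_R$ has depth at least $\dim W+1-p\ge2$.

Hence $\omega$ is the restriction of a polynomial form, and $b\ge q$. If $b=q$, that form has constant coefficients. Its contraction with $\xi$ vanishes in $\Omega_R^{q-1}$. For reasons of weight it equals $\sum dQ_i\wedge\eta_i$, with $Q_i\in I$ quadrics and $\eta_i$ constant. This is closed, so $q\omega=d(i_\xi\omega)=0$, a contradiction.
\end{proof}

\section{Moduli Space of Stable Maps}\label{secstable}

In this section $X$ is smooth, projective and connected, and the general fiber of $ev:U\to X$ is non-empty and irreducible. A genus $0$ stable map is {\it free} if $T_X$ is globally generated on each component. Free maps form a smooth open substack of $\mbar_{0,m}(X,e)$, the {\it free locus}. On it, evaluation at any one marked point is smooth.

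\begin{lem}\label{monodromy}
Let $M\to T$ be a dominant morphism with $M$ smooth and irreducible. Suppose there is a morphism $M'\to M$ such that $M'\to T$ is dominant with irreducible general fiber. Then the general fiber of $M\to T$ is irreducible.
\end{lem}
\begin{proof}
Let $T'$ be the normalization of $T$ in the algebraic closure of $\CC(T)$ in $\CC(M)$. As $M$ is normal, $M\to T$ factors through $T'$. Then $M'$ yields a rational section of $T'\to T$, so this map is birational.
\end{proof}

A {\it star} consists of $e\ge3$ free lines attached to a contracted component. Stars of degree $e$ form an irreducible family. Let $M_{e,0}$ be the connected component of the free locus containing them, and let $M_{e,m}$ be its preimage in $\mbar_{0,m}(X,e)$. We call $M_{e,m}$ the {\it main family}; compare \cite[Section 3]{dJS}.

\begin{lem}\label{components}
Let $N$ be a connected component of the free locus. The maps obtained by attaching $a$ free lines to a member of $N$ lie in a single component $N[a]$ of the free locus. If $a\ge3$, then $N[a]$ also contains every map obtained by attaching a member of $M_{a,1}$ to a member of $N$.
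\end{lem}
\begin{proof}
The space of pointed free lines is smooth over $X$ with irreducible general fiber. The same holds for $M_{a,1}$, by Lemma \ref{monodromy} applied to stars marked on the contracted component. So each of the two families is irreducible. The second contains a member of $N$ with a star attached by its contracted component. Smoothing that node gives a member of the first.
\end{proof}

\section{Rationally Simply Connected}\label{secrsc}

\begin{defn}
A morphism $\Gamma:\PP^1\to U$ is a {\it very twisting curve} if:
\begin{enumerate}
\item it parametrizes free lines, and $ev\circ\Gamma$ is free;
\item $\Gamma^*T_{ev}$ is ample;
\item $\psi\cdot\Gamma\le0$.
\end{enumerate}
\end{defn}

Such a curve is free in $U$. It defines a ruled surface $\pi:\Sigma\to\PP^1$ mapping to $X$, with a section $\sigma$ such that $\sigma^2=-\psi\cdot\Gamma$. This is a {\it very twisting surface}. If $\mc{N}$ is the normal bundle of $\Sigma$ in $X\times\PP^1$, then
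\begin{equation}\label{eqnormal}
\Gamma^*T_{ev}\cong\pi_*(\mc{N}(-\sigma)),
\end{equation}
since first order deformations of a line fixing a point are the sections of its normal bundle vanishing there.

\begin{defn}\label{rsc}
A smooth projective variety $X$ with $\Pic X=\mathbb{Z}\,\OO(1)$ is {\it rationally simply connected} if:
\begin{enumerate}
\item the general fiber of $ev:U\to X$ is non-empty and rationally connected;
\item for every $m\ge1$ and all $e\gg0$, the map $M_{e,m}\to X^m$ is dominant with rationally connected general fiber;
\item $X$ has a very twisting curve.
\end{enumerate}
\end{defn}

\begin{rem}
The definition in \cite{Gho} asks for (2) only when $m=2$. Condition (2) for all $m$ is the strong form studied in \cite{dJS}. Our positive results give the strong form, and our negative results use only (1) and (3).
\end{rem}

\section{Twisting Curves}\label{sectwist}

\subsection{The numerical criterion}

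The sheaves below are defined outside a subset of codimension $2$, so their first Chern classes are well defined. A general deformation of a free curve avoids any given such subset. Consequently, on a fixed sum of classes of free curves, the degrees of all quotients of a given vector bundle are bounded below.

We need a theorem of Koll\'ar \cite{KolFG}. Let $U$ be a smooth projective geometrically rationally connected variety over a field of characteristic $0$, and let $u$ be a rational point. Then there is a geometrically irreducible family $H$ of maps $g:\PP^1\to U$ with $g(0)=u$, such that $H\times\PP^1\to U$ is dominant with geometrically irreducible generic fiber.

Apply this to the generic point of a complex variety $U$. We obtain an irreducible family $H$ of very free curves such that
$$H\times\PP^1\to U\times U,\qquad(g,t)\mapsto(g(0),g(t)),$$
is dominant with irreducible general fiber. Let $\eta$ be their class.

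\begin{lem}\label{gluing}
Let $U$ be smooth, projective and rationally connected, of dimension at least $3$. Let $\mc{T}$ be a vector bundle of rank $r$ defined outside codimension $2$, and let $\alpha$ be a non-empty sum of classes of free rational curves. Suppose that every non-zero torsion-free quotient of $\mc{T}$ has degree at least $r^2$ on $\eta+\alpha$. Then $\mc{T}$ is ample on some very free curve of class $\eta+\alpha$.
\end{lem}
\begin{proof}
By gluing at a general point and smoothing, we represent $\alpha$ by an irreducible family of free curves. Attach a member of this family to a member $g$ of $H$ at $g(t)$, and mark the point $g(0)$. Let $M$ be the component of the free locus of $1$-pointed maps to $U$ containing the result. By the choice of $H$, the glued curves with general attaching point have irreducible general fiber over $U$. By Lemma \ref{monodromy}, so does $M$.

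A general member $\Gamma$ is very free and embedded. Write $\mc{T}|_\Gamma=\bigoplus\OO(a_i)$ with $a_1\ge\dots\ge a_r$. Let $j$ be the last index with $a_j\ge a_{j+1}+2$, or $j=0$ if there is none. We claim that $\bigoplus_{i>j}\OO(a_i)$ is the restriction of a torsion-free quotient of $\mc{T}$.

For $j>0$ this is the Grauert--M\"ulich argument \cite[Chapter II, \S2]{OSS}. Shrink $M$ to the universal curve over the locus of embedded curves with this splitting type. The first $j$ summands form a subbundle $\mc{F}$ of the pull-back $\mc{T}_M$. Its derivative along the fibers of $M\to U$ is a map
$$T_{M/U}\to\Hom(\mc{F},\mc{T}_M/\mc{F}).$$
On $\Gamma$ the source is the kernel of $H^0(N_{\Gamma/U})\otimes\OO\to N_{\Gamma/U}$, which is a sum of copies of $\OO(-1)$. The summands of the target have degree at most $-2$. So the derivative vanishes. As the general fiber is irreducible, $\mc{F}$ descends to a saturated subsheaf of $\mc{T}$. This proves the claim.

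If $a_r\le0$, this quotient has degree at most $r(r-1)$, contrary to the hypothesis.
\end{proof}

\begin{prop}\label{verytwisting}
Let $X$ and $\alpha$ be as in Theorem \ref{criterion}. Then $X$ has a very twisting curve with $\psi\cdot\Gamma<0$ and $ev\circ\Gamma$ very free. It also has one with $\psi\cdot\Gamma=0$.
\end{prop}
\begin{proof}
The variety $U$ is rationally connected, of dimension at least $3$. Let $\ell\subset U$ be the curve obtained by moving the marked point along a general line. It is free and $\psi\cdot\ell=-2$. Choose $N'$ with $\psi\cdot(\eta+N'\ell)<0$. For $N\gg0$, Lemma \ref{gluing} applies to $T_{ev}$ and the class $\eta+N'\ell+N\alpha$. This gives the first curve $\Gamma$.

Let $z$ be a very free curve in a general fiber of $ev$. That fiber embeds in the projectivized tangent space with $\psi=\OO(1)$, so $\psi\cdot z>0$. Take a cover of $\Gamma$ of degree $\psi\cdot z$, attach $-\psi\cdot\Gamma$ deformations of $z$, and smooth. The bundle $T_{ev}$ is ample on every component, hence on the general smoothing. There $\psi$ has degree $0$.
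\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
One direction is Proposition \ref{verytwisting}. For the other, take $\alpha$ to be the class of a very twisting curve.
\end{proof}

\subsection{A small scroll in the zero locus}

Let $z_W$ denote the class of a general line in a general fiber $W$ of $U\to\widehat X$. It is free in $U$, and has $(a,s,b)=(0,0,1)$ in the notation of Lemma \ref{degree}.

\begin{lem}\label{smallscroll}
Under Assumption \ref{hyp}, there is a sum $\gamma$ of classes of free rational curves on $U$ such that:
\begin{enumerate}
\item $(a,s,b)=(k-1,1,0)$ on $\gamma$;
\item every torsion-free quotient of $\mc{E}$ of rank $q<\rk\mc{E}$ has degree at least $-q$ on $\gamma$;
\item every quotient of $\mc{A}$ has non-negative degree on $\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
{\it Case (a).} Write $V=V_0\oplus V'$ and $V_0=V_1\oplus\dots\oplus V_{k+1}$, with $\dim V_i=2$ for $i\le k$ and $\dim V_{k+1}=1$. Then
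$$N=\dim V'=n-2k-1\ge\tau-\nu .$$
On $\PP^1$, let $L_i=\OO(-1)\subset V_i\otimes\OO$ for $i\le k$, and let $L_{k+1}=V_{k+1}\otimes\OO$. Define $\gamma:\PP^1\to Fl$ by
$$A=L_1\oplus\dots\oplus L_{k-1},\qquad S=A\oplus L_k,\qquad B=S\oplus L_{k+1}.$$
Then (1) holds, and $\mc{A}$ is trivial on $\gamma$.

Along $\gamma$, the splitting of $B$ gives a weight decomposition $\mc{R}=\bigoplus_m\mc{R}_m$. Here $\mc{R}_m$ is a sum of copies of $\bigotimes L_i^{-m_i}=\OO(m_1+\dots+m_k)$. Let $\mc{R}^{(i)}$ be the sum of the $\mc{R}_m$ with $m_i\ge1$, so that $\mc{P}=\mc{R}^{(k+1)}$.

Put $\Sch'=\bigoplus_\lambda\Sch_{\lambda/1}$. Choose $f$ general in the summand $\Sch'(V_0^*)\otimes V'^*$ of $\Sch(V^*)$. It vanishes on every subspace of $V_0$, so $\gamma$ lies in its space of pointed lines. Differentiating the section of $\mc{R}$ in the directions $\Hom(L_i,V')\subset T_{Fl}$ gives maps
$$D_i:L_i^{-1}\otimes V'\to\mc{R}^{(i)} .$$
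The map $D_i$ is given by $N$ sections of $\mc{R}^{(i)}\otimes L_i$. They are the images of the $N$ coordinates of $f$ under
$$\Sch'(V_0^*)\to H^0(\Sch'(B^*))\to H^0(\mc{R}^{(i)}\otimes L_i).$$
The first arrow is onto, because $(V_0^*)^{\otimes d}\to H^0((B^*)^{\otimes d})$ is onto for all $d$. The second comes from the multiplication $\Sch'(B^*)\otimes L_i^{-1}\to\mc{R}^{(i)}$. This is surjective by Euler's formula, and split because it respects the weights. So the second arrow is onto too. Thus, for each $i$, the $N$ sections defining $D_i$ are general.

We now count:
$$h^0(\mc{P})=h^0(\mc{R}^{(k)}(-1))=\sum_{\lambda,j}r_{\lambda,j}\sum_{t=0}^{j-1}(|\lambda|-t)=\tau-\nu\le N .$$
Hence $D_{k+1}$ is onto $H^0(\mc{P})$, and $D_k(-1)$ is onto $H^0(\mc{R}^{(k)}(-1))$.

The quotient $\mc{R}/\mc{R}^{(k)}$ is $\Sch((A\oplus L_{k+1})^*)$. For $i<k$, the image of $\mc{R}^{(i)}(-1)$ in this quotient twisted by $\OO(-1)$ has at most
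$$\sum_{\lambda,\,j\ge1}|\lambda|\,r_{\lambda,j}\le\tau-\nu$$
independent sections, so $D_i(-1)$ reaches all of them. The weights with $m_1=\dots=m_k=0$ contribute no sections to $\mc{R}(-1)$. Therefore
$$H^0(\gamma^*T_{Fl}(-1))\to H^0(\mc{R}(-1))$$
is surjective.

The image of $\gamma^*T_{Fl}\to\mc{R}$ thus contains every summand of positive degree. It also contains $\mc{P}$, so it is all of $\mc{R}$. Hence the space of pointed lines is smooth of the expected dimension along $\gamma$. Since $T_{Fl}$ is globally generated, the surjection above shows that $\gamma$ is free. Likewise $D$ is surjective along $\gamma$, both on fibers and on global sections, so $H^1(\gamma^*\mc{E})=0$.

Being unobstructed, $\gamma$ deforms to the space $U^\circ$ of a general section, with the same properties. On a general deformation $\mc{A}$ is trivial and all summands of $\mc{E}$ have degree at least $-1$. This gives (2) and (3).

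{\it Case (b).} Here $\mc{R}=\bigoplus\Sym^{d_i}B^*$ does not involve $A$. So a general fiber of $ev$ is $\PP^{k-1}\times W$. Let $z_1$ be a line in the first factor, and let $\ell$ be as in the proof of Proposition \ref{verytwisting}. They have $(a,s,b)=(1,-1,0)$ and $(0,1,-1)$ respectively. Put
$$\gamma=k\ell+(k-1)z_1+kz_W,$$
which satisfies (1). On $\ell$, the bundle $T_{ev}$ is the kernel of the evaluation map of the normal bundle of the line. So it is a sum of copies of $\OO(-1)$, and the same holds for $\mc{A}$ and $\mc{E}$. Also $\mc{E}$ is trivial on $z_1$, and $\mc{A}$ is trivial on $z_W$. By Lemma \ref{stability}, a non-zero quotient as in (2) has degree at least $-kq+k(q+1)$. A quotient of $\mc{A}$ of rank $q\ge1$ has degree at least $-kq+(k-1)(q+1)\ge0$. Torsion quotients have non-negative degree.
\end{proof}

\begin{prop}\label{twistinX}
Under Assumption \ref{hyp}, $X$ has both kinds of very twisting curves of Proposition \ref{verytwisting}.
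\end{prop}
\begin{proof}
Let $z$ be a very free curve in a general fiber of $ev$. Put
$$\alpha=N(\gamma+z_W)+z+(\psi\cdot z)\,\gamma .$$
Since $\psi\cdot\gamma=-1$ and $\psi\cdot z_W=1$, we have $\psi\cdot\alpha=0$.

Let $\mc{Q}$ be a non-zero torsion-free quotient of $T_{ev}$. Let $\mc{Q}'$ be the image of $\mc{E}$ in $\mc{Q}$, and $q$ its rank. By \eqref{eqTev}, $\mc{Q}/\mc{Q}'$ is a quotient of $\mc{A}$. So it has non-negative degree on $\gamma$ and on $z_W$.

If $q=0$, then $\mc{Q}'=0$. As $\mc{Q}$ has positive degree on $z$, it has positive degree on $\alpha$.

If $0<q<\rk\mc{E}$, recall that $\mc{E}|_W=T_W$. Lemmas \ref{smallscroll} and \ref{stability} give
$$c_1(\mc{Q}')\cdot(\gamma+z_W)\ge-q+(q+1)=1 .$$

If $q=\rk\mc{E}$, then $\mc{Q}'=\mc{E}$. The class $\gamma+z_W$ has $e=k$ and $\delta=\deg\psi=0$, so Lemma \ref{degree} gives
$$c_1(\mc{Q}')\cdot(\gamma+z_W)=n-\tau\ge1 .$$

In the last two cases $c_1(\mc{Q})\cdot\alpha\ge N-C$, where $C$ is independent of $\mc{Q}$ and $N$. Take $N>C$, and apply Propositions \ref{lines} and \ref{verytwisting}.
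\end{proof}

\section{Chains of Rational Lines}\label{secchains}

We do not need the space of all chains joining two points. One rationally connected family is enough. Let $U^{(2)}$ be the irreducible variety of free lines with two distinct marked points.

\begin{prop}\label{chains}
Under Assumption \ref{hyp}, there is an irreducible variety $Z$ parametrizing chains of $4k$ two-pointed free lines in $X$, such that:
\begin{enumerate}
\item the endpoint map $Z\to X\times X$ is dominant with rationally connected general fiber;
\item each of the $4k$ maps $Z\to U^{(2)}$ is dominant.
\end{enumerate}
\end{prop}
\begin{proof}
We let $f$ vary during the construction, and restrict to a general $f$ at the end.

{\it Step 1.} Let $Z_0$ parametrize a section $f$ and independent vectors $a_*,a'_*$ such that $f$ vanishes on $S_0$ and $S'_0$. Let $Z_i$ parametrize a point of $Z_{i-1}$, a complement $V_i$ as in Lemma \ref{exchange}, and a point $[w_i]\in\PP(V_i)$ such that $f$ vanishes on $S_i$ and $S_i'$.

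Each $Z_i$ is a vector bundle over the irreducible space of linear data, hence is irreducible. Fix a general point of $Z_{i-1}$ and a general $V_i$. The possible $[w_i]$ form a general complete intersection, and by Lemma \ref{numerics}(2) its degrees add up to less than $\dim V_i$. So it is rationally connected. Complements form an affine space. Therefore $Z_k$ dominates the variety of triples $(f,S_0,S_0')$ with rationally connected general fiber.

{\it Step 2.} Let $Y$ parametrize triples $(f,T,T')$, where $T$ and $T'$ are $k$-dimensional, $f$ vanishes on both, and $A=T\cap T'$ has dimension $k-1$. Let $Y'$ parametrize in addition a point $v\in\PP(V/A)$, not collinear with $T$ and $T'$, such that the lines $\overline{Tv}$ and $\overline{vT'}$ lie in $X_A$. Both are vector bundles over homogeneous spaces.

A form of degree $j$ vanishing at $T$ and $T'$ imposes on $v$ equations of degrees
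$$1,1,2,2,\dots,j-1,j-1,j .$$
All these degrees together add up to $\sum j^2r_j\le n-k$. For $v$ off the line $\overline{TT'}$, the equations are independent linear conditions on $f$. So for a general point of $Y$ their zero scheme is smooth of the expected dimension away from that line.

If some $j\ge2$ occurs, the line is not contained in $X_A$, and the zero scheme misses it. The zero scheme is then a smooth Fano complete intersection. Otherwise it is the linear space $X_A$, of dimension at least $2$. In both cases $Y'\to Y$ is dominant with rationally connected general fiber.

{\it Step 3.} Each of the $2k$ consecutive pairs in \eqref{eqsequence} defines a map $Z_k\to Y$. These maps are surjective. Indeed, starting from the given pair, every further term of \eqref{eqsequence} arises from a known neighbor by exchanging one vector. The new vector must satisfy at most $c$ equations. We can choose it in a complement to the span of the known vectors, which has dimension at least $n-3k+1>c$. The complements $V_i\ni w_i$ are chosen last.

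Pull back $Y'\to Y$ along these $2k$ maps, and take the dominant component of the fiber product over $Z_k$. It parametrizes chains of $4k$ lines. For general $f$ it gives a variety $Z$ satisfying (1).

This component dominates each copy of $Y'$. Every point of $X_A$ lies on a positive-dimensional family of lines in $X_A$. Hence every two-pointed line occurs as $(T,v)$, and as $(v,T')$, for some point of $Y'$. This proves (2). After shrinking $Z$, all the lines are free.
\end{proof}

\begin{cor}\label{picard}
Under Assumption \ref{hyp}, $\Pic X=\mathbb{Z}\,\OO(1)$.
\end{cor}
\begin{proof}
General points are joined by chains of lines from one proper irreducible family. So the Picard number is $1$ by \cite[IV.3.13.3]{Kol}. The Picard group of a Fano manifold is torsion-free, and $\OO(1)$ has degree $1$ on a line.
\end{proof}

\section{Rational Curves of Large Degree}\label{seclarge}

Assumption \ref{hyp} is in force throughout this section. We write $F$ for the fiber class of a ruled surface.

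\begin{lem}\label{unpointed}
For $e\ge3$ and every $m$, the space $M_{e,m}$ is rationally connected.
\end{lem}
\begin{proof}
The general fiber of $M_{e,m}\to M_{e,0}$ is rational, so let $m=0$. The gluing map
$$\overline M_{0,e}\times(U^\circ\times_X\dots\times_XU^\circ)\to M_{e,0}$$
is unramified. Its normal bundle is $\bigoplus_{i=1}^e(\psi_i\otimes\psi)^{-1}$, where $\psi_i$ is the $i$-th cotangent line on $\overline M_{0,e}$ and $\psi$ comes from the $i$-th factor $U^\circ$.

Take a very free curve $h$ in $\overline M_{0,e}$, constant if $e=3$. Take a very twisting curve $\Gamma$ in $U^\circ$ with $\psi\cdot\Gamma<0$ and $ev\circ\Gamma$ very free. Replace $\Gamma$ by a cover of large degree. Then the curve $(h,\Gamma,\dots,\Gamma)$ is very free in the source, and the normal bundle is ample on it.

The diagonals have codimension at least $2$, so a general deformation avoids them. It then parametrizes maps without automorphisms, and it is a very free curve in $M_{e,0}$.
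\end{proof}

\begin{lem}\label{absorb}
Let $N$ be a connected component of the free locus in degree $e$. Then $N[a]=M_{e+a,0}$ for all $a\gg0$.
\end{lem}
\begin{proof}
Let $C\in N$ and $y\in X$ be very general. Pull back $Z\to X\times X$ to $C\times\{y\}$. By \cite{GHS} and \cite[IV.6.10]{Kol}, there is a rational section through a very general point.

We obtain ruled surfaces $\Sigma_1,\dots,\Sigma_{4k}$ over $\PP^1$, and maps $C=C_0,C_1,\dots,C_{4k}=y$ from $\PP^1$ to $X$, where $C_{i-1}$ and $C_i$ are sections of $\Sigma_i$. The general line of each $\Sigma_i$ is free. By Proposition \ref{chains}(2), each $C_i$ passes through a very general point of $X$, so $T_X$ is globally generated on it.

Take $a$ so large that all $a_i=a+e-\deg C_i$ are at least $3$. On $\Sigma_i$, the divisors $C_{i-1}+a_{i-1}F$ and $C_i+a_iF$ are linearly equivalent. The members of this linear system that are reduced and define free stable maps form an open, hence connected, subset. It contains both divisors when the fibers are chosen general. So all these combs lie in one component of the free locus. The last one is a star.
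\end{proof}

\begin{lem}\label{transport}
Fix $m\ge1$ and let $e\gg0$. There is an irreducible variety $\mc{D}$ parametrizing tuples
$$(C,x_1,\dots,x_m)\in M_{e,m},\qquad(C',y_1,\dots,y_m)\in M_{e-m,m},\qquad(\ell_i,x_i,y_i)\in U^{(2)},$$
with the following properties.
\begin{enumerate}
\item $\mc{D}$ dominates both $M_{e,m}\times_{X^m}(U^{(2)})^m$ and $M_{e-m,m}\times_{X^m}(U^{(2)})^m$.
\item The maps $C$ and $C'\cup\ell_1\cup\dots\cup\ell_m$, marked at the $x_i$, lie on a rational curve in the fiber of $M_{e,m}\to X^m$.
\end{enumerate}
\end{lem}
\begin{proof}
Take a very twisting curve with $\psi\cdot\Gamma=0$. Its surface is $\PP^1\times\PP^1$, and $\sigma$ is a horizontal section. Let $e_0>0$ be the degree of $\sigma$ in $X$, and let $N$ be its component of the free locus. Choose $a_0\ge3$ such that Lemma \ref{absorb} holds for $a\ge a_0$. Write
$$e=be_0+j,\qquad a_0+2m\le j<a_0+2m+e_0 .$$
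For $e\gg0$ we have $b\ge j+m$. Replace $\Gamma$ by a cover of degree $b$. All summands of $\Gamma^*T_{ev}$ now have degree at least $b$.

For $a\ge a_0$, the general member of $|\sigma+aF|$ lies in the main family. To see this, degenerate the $b$-fold cover to a chain of $b$ members of $N$, and put the $a$ lines on the first one. The first member with its lines lies in the main family by Lemma \ref{absorb}. By Lemmas \ref{components} and \ref{absorb}, we stay in the main family as we add the other members one at a time.

Let $\mc{D}$ parametrize a small deformation $\Sigma\cong\PP^1\times\PP^1$ of the surface, general sections $C\in|\sigma+jF|$ and $C'\in|\sigma+(j-m)F|$, and general points $t_1,\dots,t_m\in\PP^1$. Let $\ell_i$ be the fiber over $t_i$, with $x_i=C(t_i)$ and $y_i=C'(t_i)$.

The pair $(\Sigma,C)$ is a curve $\Gamma_C$ in $U$. By \eqref{eqnormal}, $\Gamma_C^*T_{ev}=\Gamma^*T_{ev}(-j)$, so $H^1(\Gamma_C^*T_{ev}(-\sum t_i))=0$. Hence $\Gamma_C$ follows every small deformation of $C$ together with the lines $\ell_i$ through the points $C(t_i)$. Since $j-m\ge m$, the section $C'$ can be made to pass through general points $y_i\in\ell_i$. This proves the first half of (1). Exchanging $C$ and $C'$ proves the second.

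For (2), use the pencil spanned by $C$ and $C'+\sum\ell_i$. Every member contains the points $x_i$.
\end{proof}

\begin{prop}\label{pointed}
For every $m\ge1$ and $e\gg0$, the map $M_{e,m}\to X^m$ is dominant with rationally connected general fiber.
\end{prop}
\begin{proof}
Write $M_e(x)$ for the locus of maps without automorphisms in the fiber over $x\in X^m$. It is smooth for general $x$. Shrink $Z$ so that it is smooth over an open subset of $X\times X$, with rationally connected fibers.

Let $Y$ parametrize a general member $(C',y_1,\dots,y_m)$ of $M_{e-4km,m}$, together with chains $z_i\in Z$ ending at $y_i$. Attach the chains to $C'$ and mark their starting points. This defines $Y\to M_{e,m}$. It lands in the main family by Lemma \ref{components}, because a star with one more line attached degenerates to a star.

For general $x$, the fiber $Y_x$ is smooth. It dominates $M_{e-4km,m}$ with rationally connected fibers, so it is rationally connected by Lemma \ref{unpointed}. By Lemma \ref{monodromy}, $M_e(x)$ is non-empty and irreducible for all large $e$.

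Choose very general $z_1,\dots,z_m\in Z$. Let $x=x^0,x^1,\dots,x^{4k}\in X^m$ be their successive vertices. By Proposition \ref{chains}(2), the lines from $x^{s}$ to $x^{s+1}$ form a very general point of $(U^{(2)})^m$. By Lemma \ref{transport}(1), the fiber of $\mc{D}$ over this point is a correspondence between $M_{e-sm}(x^s)$ and $M_{e-(s+1)m}(x^{s+1})$. Each of its components dominates both.

Starting from a very general $C^0\in M_e(x)$, we can therefore choose very general curves $C^s\in M_{e-sm}(x^s)$, each corresponding to the previous one. Take the rational curve of Lemma \ref{transport}(2) at step $s$, and attach the first $s$ lines of each $z_i$ to all its members. Together these curves form a chain of rational curves in $M_e(x)$. It runs from $C^0$ to $C^{4k}\cup z_1\cup\dots\cup z_m$, which is the image of a point of $Y_x$.

Any two points of $Y_x$ lie on a rational curve. So two very general points of $M_e(x)$ are joined by a chain of rational curves whose nodes lie in the smooth variety $M_e(x)$. A smooth compactification is then rationally chain connected, hence rationally connected \cite[IV.3.10]{Kol}.
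\end{proof}

\section{Proof of the Main Theorems}\label{secproof}

Under Assumption \ref{hyp}, Corollary \ref{picard} identifies $\Pic X$. The three conditions of Definition \ref{rsc} are Propositions \ref{lines}, \ref{pointed} and \ref{twistinX}. Case (a) gives Theorem \ref{mainthm}(1), and case (b) gives the sufficiency in Theorem \ref{fanothm}. It remains to prove the converse statements.

\begin{proof}[Proof of Theorem \ref{mainthm}(2)]
Suppose $2k+2\nu+c\le n\le\tau$, and let $\Gamma$ be very twisting. By Lemma \ref{codimtwo} we may deform $\Gamma$ into $U^\circ$. Then $\mc{A}$ is a quotient of an ample bundle on $\Gamma$, so $\delta>0$. By Lemma \ref{degree} and \eqref{eqTev},
$$k\deg T_{ev}=(n-\tau)\,e-(n-2k-2\nu-c+\mu)\,\delta+k(n-k-c-\nu)\deg\psi .$$
No term on the right is positive. This contradicts the ampleness of $\Gamma^*T_{ev}$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{fanothm}]
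Suppose that $X$ is rationally simply connected and $n\le\tau$. The equations of $U$ do not involve $A$. So $D$ is surjective at every free line, and $T_{ev}=\mc{A}\oplus\mc{E}$ there.

A general fiber of $ev$ is $\PP^{k-1}\times W$, where $W\subset\PP^{n-k-1}$ is a smooth non-linear complete intersection whose degrees add up to $c+\nu$. Since $W$ is rationally connected, $n-k-c-\nu>0$.

On a very twisting curve we have $\delta>0$ and $\deg\mc{E}>0$. But $\mu=\nu$ for symmetric powers, so Lemma \ref{degree} gives
$$k\deg\mc{E}=(n-\tau)\,e-(n-k-c-\nu)(\delta-k\deg\psi)<0 .$$
This is a contradiction.
\end{proof}

\end{document}
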